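\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{introA}{Theorem A}
\newtheorem*{introB}{Theorem B}
\newtheorem*{introC}{Theorem C}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\bF}{\mathbf F}
\newcommand{\bJ}{\mathbf J}
\newcommand{\spf}{\operatorname{sf}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\Mas}{\mu_{\mathrm{CLM}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
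\newcommand{\mn}[1]{\|#1\|_{\mathrm M}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}
\setlist[enumerate]{label=(\roman*),itemsep=3pt}

\title{Graph continuity and spectral flow for singular Sturm--Liouville\\
families with arbitrary and varying deficiency indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We remove the continuity and limit-circle hypotheses from the
spectral-flow theory of Hu, Portaluri and Wu. For self-adjoint extensions
of symmetric operators with a common gap at zero, the spectral flow is
defined exactly when the Maslov index of the boundary conditions and
Cauchy data is defined, and the two are opposite. The symmetric operators
need not depend continuously on the parameter, and their deficiency
indices may jump or be infinite.

For arbitrary closed realizations of singular Sturm--Liouville systems,
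we bound the gap metric from above and below by a Muckenhoupt-type
expression in the homogeneous solutions. This gives a necessary and
sufficient condition for graph continuity, for all endpoint types and
boundary conditions, with no continuity assumption on the coefficients.

For regularized matrix inverse-square potentials of arbitrary strength,
we identify symmetric extensions that converge to the singular minimal
operator. In the scalar case we find the exact rate of graph convergence
in the limit-circle range and all convergent Robin conditions in the
limit-point range.
\end{abstract}

\section{Introduction and main results}

This paper studies spectral flow and graph continuity when the number of
square-integrable solutions is arbitrary and may change with the
parameter. Such a change occurs whenever a regular endpoint degenerates
to a limit-point endpoint. The minimal operators are then discontinuous
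and their boundary spaces do not form a bundle, although self-adjoint
realizations may still converge in norm resolvent.

We use Phillips' approach to spectral flow \cite{Phi96,BLP05}; for its
relation to the Maslov index see \cite{CLM94,BF98}. Boo\ss-Bavnbek and Zhu
\cite{BZ18} proved a spectral-flow formula for continuous bundles of
domains. Prokhorova \cite[Theorem~4]{Pro24} computed the $K^1$ index of
extensions of gap-continuous semi-Fredholm symmetric families with locally
constant nullity; see also \cite{Iva23}. Singular Sturm--Liouville
operators with fixed minimal domain are treated in \cite{HPW25}.
Sufficient conditions on the coefficients for norm-resolvent convergence
appear in \cite{GM10,TWXZ26}.

Our starting point is the work of Hu, Portaluri and Wu \cite{HPW26}. Their
Theorem~A gives $\spf=-\Mas$ for continuous extensions of a gap-continuous
path of injective symmetric Fredholm operators. Their Theorem~B gives a
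sufficient condition for this gap continuity when all homogeneous
solutions of a Sturm--Liouville system lie in $L^2$. Their Theorem~C
applies it to $-d^2/dt^2+q/(t^2+s^2)$ for $q<3/4$, and they show that gap
continuity fails for $q\ge3/4$. Theorems~A, B and~C below remove these
restrictions in turn.

\paragraph{Spectral flow without a boundary bundle.}
Let $A$ be a closed, densely defined symmetric operator with closed range
in a Hilbert space $H$, and let $B$ be a self-adjoint extension. Write
$P_M$ for the orthogonal projection onto $M$, put $J(x,y)=(-y,x)$, and set
\[
 E=\gr A^*\ominus\gr A,\qquad N=\gr B\ominus\gr A,\qquad
 C=P_E(\ker A^*\times\{0\}).
\]
The boundary condition $N$ and the Cauchy-data space $C$ are Lagrangian in
$E=C\oplus JC$. Hence
\[
 \Theta=\{(c,c')\in C\oplus C:\ c+Jc'\in N\}
\]
is a self-adjoint relation in $C$. Its eigenvalues are the tangents of the
oriented angles from $C$ to $N$. For a family of such pairs, the Maslov
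index counts the passages of these angles through zero:
\begin{equation}\label{eq:mas}
 \mu(N_s,C_s):=-\spf(\Theta_s).
\end{equation}
This count is formulated in Section~\ref{sec:flow} and requires no
identification between the spaces $E_s$. For continuous families of finite
rank it is the Cappell--Lee--Miller index $\Mas$, with the conventions of
\cite{HPW26}. We write $m(L;\mathcal I)$ for the rank of the spectral
projection of $L$ on $\mathcal I\subset\R$.

\begin{introA}[The index formula for discontinuous minimal families]
Let $A_s$, $s\in[0,1]$, be any family of closed, densely defined symmetric
operators whose kernels have the same finite dimension. Suppose that, for
some $\kappa>0$,
\begin{equation}\label{eq:kappa}
 \|A_su\|\ge\kappa\|u\|\qquad(u\in\D(A_s),\ u\perp\ker A_s),
\end{equation}
and put $\Lambda=1+\kappa^{-2}$. Let $B_s$ be any self-adjoint extensions.
\begin{enumerate}
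\item If $0<\varepsilon\le1/(2\Lambda)$ and $\mathcal I$ is
$(0,\varepsilon)$ or $(-\varepsilon,0)$, then
\[
 m(B_s;\mathcal I)\le m(\Theta_s;2\Lambda\mathcal I),\qquad
 m(\Theta_s;\mathcal I)\le m(B_s;2\mathcal I).
\]
\item The spectral flow of $B_s$ is defined if and only if $\mu(N_s,C_s)$
is defined, and then
\begin{equation}\label{eq:sf}
 \spf(B_s)=-\mu(N_s,C_s).
\end{equation}
In particular \eqref{eq:sf} holds whenever $B_s$ is a gap-continuous
Fredholm path.
\end{enumerate}
\end{introA}

Condition \eqref{eq:kappa} is automatic for a gap-continuous path $A_s$
with closed ranges and constant finite nullity (Lemma~\ref{lem:compact}).
Thus \eqref{eq:sf} contains the formula of \cite[Theorem~A]{HPW26}.
Injectivity of each $A_s$ cannot replace it (Example~\ref{ex:kappa}). We
do not treat jumps of $\dim\ker A_s$.

\paragraph{The gap between two Sturm--Liouville realizations.}
Let $-\infty\le a<b\le\infty$ and $H=L^2((a,b);\C^n)$. An
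\emph{expression} is
\[
 \tau y=-(y^{[1]})'+Q^Ty'+Ry,\qquad y^{[1]}=Py'+Qy,
\]
where $P=P^T$ is invertible almost everywhere, $R=R^T$, and $P^{-1}$,
$P^{-1}Q$, $R-Q^TP^{-1}Q$ are locally integrable. The coefficients may be
complex. The minimal operator is the closure of the maximal operator
restricted to compactly supported functions. A \emph{realization} is any
closed operator between the two. Put $[u,w]=(u^{[1]})^Tw-u^Tw^{[1]}$. A
\emph{frame} is an $n\times2n$ solution of $\tau F=0$ with
$[F,F]=J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.

Fix a compact interval $I\subset(a,b)$ and an interior point $t_0$ of $I$.
On $\C^{4n}=\C^{2n}\oplus\C^{2n}$ let $D_-=1\oplus0$, $D_+=0\oplus1$ and
$\bJ=(-J)\oplus J$, and put
$\bF=(\mathbf1_{(a,t_0)}F,\ \mathbf1_{(t_0,b)}F)$. A realization $A$
selects the space
\[
 \U=\{\eta\in\C^{4n}:\ \bF\eta\text{ agrees near $a$ and $b$ with an
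 element of }\D(A)\}.
\]
For the maximal operator this just means $\bF\eta\in L^2$. With
$\Pi=P_\U$, define
\begin{equation}\label{eq:g}
 g_{A,F}(t,x)=
 \begin{cases}
 \bF(t)(D_--\Pi)\bJ\,\bF(x)^T,&x<t,\\
 \bF(t)(D_+-\Pi)\bJ\,\bF(x)^T,&x>t.
 \end{cases}
\end{equation}
Writing $|\cdot|$ for the Frobenius norm, we measure matrix kernels by
\[
 \mn{k}^2=\sup_{a<c<b}\int_c^b\!\!\int_a^c
 \bigl(|k(t,x)|^2+|k(x,t)|^2\bigr)\,dx\,dt .
\]
Finally, $\gap(A,A_0)=\|P_{\gr A}-P_{\gr A_0}\|$.

\begin{introB}[A necessary and sufficient condition for graph continuity]
Let $A_0$ be a realization of an expression $\tau_0$, with frame $F_0$.
\begin{enumerate}
\item $A_0$ is Fredholm if and only if $\mn{g_{A_0,F_0}}<\infty$.
\item If $A_0$ is Fredholm, then for all expressions $\tau$ and all their
realizations $A$,
\[
 \gap(A,A_0)\asymp\min\Bigl\{1,\ \inf_F\bigl(\|F-F_0\|_{L^2(I)}
 +\mn{g_{A,F}-g_{A_0,F_0}}\bigr)\Bigr\}.
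\]
The infimum is over the frames of $\tau$. The constants depend only on
$A_0,F_0,I,t_0$.
\item If $F_0\in L^2(a,b)$, the minimal operators $T,T_0$ of $\tau,\tau_0$
satisfy, uniformly in $\tau$,
\[
 \gap(T,T_0)\asymp\min\bigl\{1,\ \inf_F\|F-F_0\|_{L^2(a,b)}\bigr\}.
\]
\item For every realization $A$, Fredholm or not, the operator
$\left(\begin{smallmatrix}A&1\\1&-A^*\end{smallmatrix}\right)$ is
invertible. Its Green function $\mathfrak g_A$ satisfies
\[
 \frac1{4\sqrt n}\,\mn{\mathfrak g_A-\mathfrak g_{A_0}}
 \le\gap(A,A_0)\le12\sqrt n\,\mn{\mathfrak g_A-\mathfrak g_{A_0}}.
\]
\end{enumerate}
\end{introB}

Thus a family $A_v$ over any topological space is gap-continuous at a
Fredholm member $A_{v_0}$ if and only if it has frames with
\[
 F_v\to F_{v_0}\ \text{in }L^2(I),\qquad
 \mn{g_{A_v,F_v}-g_{A_{v_0},F_{v_0}}}\to0 .
\]
Any frames with the first property may be used to test the second
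(Proposition~\ref{prop:three}). If $A_{v_0}$ is symmetric but not
Fredholm, the criterion applies to $A_v-i$.

The upper bound in (iii) is the Volterra estimate of
\cite[Theorem~3.1]{HPW26}. The lower bound shows that their frame
condition is necessary and that their estimate has the right order.
Outside the limit-circle case, continuity of the adjoint kernels and local
continuity of the coefficients no longer suffice (Example~\ref{ex:neck}).

The cut formula of \cite[Theorem~B(iii)]{HPW26} assumes gap-continuous
minimal operators and $C^1$ continuity of $P_s,Q_s$ near the cut. Both
assumptions can now be dropped.

\begin{corollary}\label{cor:cut}
Let $B_s$, $s\in[0,1]$, be any gap-continuous path of self-adjoint
Fredholm realizations of real expressions $\tau_s$.
\begin{enumerate}
\item Formula \eqref{eq:sf} holds with $A_s$ the direct sum of the minimal
operators on $(a,t_0)$ and $(t_0,b)$.
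\item Suppose the $B_s$ are real, and let $F_s$ be real frames that are
continuous in $L^2(I)$. Then $\U_s$ is a continuous Lagrangian path in
$(\R^{4n},-\eta^T\bJ\eta')$, and $\spf(B_s)=-\Mas(\Delta,\U_s)$, where
$\Delta$ is the diagonal.
\end{enumerate}
\end{corollary}

\paragraph{Bessel regularization for all couplings.}
On $(0,1)$ put $\rho=\rho_s(t)=(t^2+s^2)^{1/2}$ and consider
\begin{equation}\label{eq:bessel}
 \tau_s=-\frac{d^2}{dt^2}+\frac{\mathsf Q}{t^2+s^2}+W_s(t),\qquad0\le s\le1 .
\end{equation}
Here $\mathsf Q$ and $W_s(t)$ are real symmetric matrices, $W_s$ is
measurable, $|W_s|\le M\rho^{\delta-2}$ for some $\delta\in(0,1]$, and
$W_s\to W_0$ almost everywhere as $s\downarrow0$. Let $T_s$ be the minimal
operators. Let $X$ be the sum of the eigenspaces of $\mathsf Q$ with
eigenvalues at least $3/4$.

\begin{introC}[Graph limits on both sides of the limit-point threshold]
As $s\downarrow0$ the following hold.
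\begin{enumerate}
\item The symmetric realizations $S_s$ defined by
\[
 y(0)=0,\qquad y'(0)\in X,\qquad y(1)=y'(1)=0
\]
converge to $T_0$ in the gap topology. Every self-adjoint realization of
$\tau_0$ is a norm-resolvent limit of self-adjoint extensions of $S_s$.
\item Let $n=1$, $W_s=0$ and $\mathsf Q=q<3/4$, $q\ne0$. With
$\nu=\operatorname{Re}\sqrt{q+1/4}$,
\[
 \gap(T_s,T_0)\asymp
 \begin{cases}s^{1-\nu},&q\ne-1/4,\\ s\log(1/s),&q=-1/4.\end{cases}
\]
\item Let $n=1$, $W_s=0$ and $\mathsf Q=q\ge3/4$. Put
$\alpha_*=\phi'(0)/\phi(0)$, where $\phi\ne0$ solves
$\phi''=q\phi/(1+t^2)$ and decays at $+\infty$. The realizations with
$y(1)=0$ and $sy'(0)=\alpha_sy(0)$, $\alpha_s\in\R\cup\{\infty\}$,
converge in norm resolvent to the self-adjoint realization of $\tau_0$
with $y(1)=0$ if and only if
\[
 \frac{|\alpha_s-\alpha_*|}{s^2}\to\infty\quad(q>3/4),\qquad
 \frac{|\alpha_s-\alpha_*|}{s^2\log(1/s)}\to\infty\quad(q=3/4).
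\]
\end{enumerate}
\end{introC}

By the gauge transformation and rescaling in the proof of
\cite[Theorem~7.3]{HPW26}, the half-period essential operator of every
planar elliptic relative equilibrium has the form \eqref{eq:bessel}, with
$\delta=1$ and $s\downarrow0$ as the eccentricity tends to one. Part~(i)
therefore gives norm-resolvent limits at collision for every planar
central configuration. In \cite{HPW26}, coupled limits are constructed
for the Euler family by separate energy estimates.

\paragraph{Organization of the paper.}
Section~\ref{sec:angles} proves Theorem~A. Section~\ref{sec:gap} proves
Theorem~B and Corollary~\ref{cor:cut}. Section~\ref{sec:bessel} proves
Theorem~C.

\section{Boundary angles and the index formula}\label{sec:angles}

\paragraph{Notation.}
In this section $H$ is real or complex. A closed subspace
$L\subset H\oplus H$ is Lagrangian, or a self-adjoint relation, if
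$L^\perp=JL$. It is the orthogonal sum of the graph of a self-adjoint
operator in a closed subspace $H_1$ and of $\{0\}\times H_1^\perp$.
Spectral projections of $L$ are those of this operator. For $t>0$, the
function $\lambda-t\lambda^2$ is positive exactly on $(0,1/t)$, so the
spectral theorem gives
\begin{equation}\label{eq:minmax}
 m(L;(0,1/t))=\sup\bigl\{\dim V:\ V\subset L,\
 \ip uf>t\|f\|^2\text{ for all }(u,f)\in V\setminus\{0\}\bigr\}.
\end{equation}
For $(-1/t,0)$, replace $\ip uf$ by $-\ip uf$. Dimensions lie in
$\{0,1,\dots,\infty\}$.

\subsection{Comparison of eigenvalues and angles}

Comparing an extension with its boundary parameter is the method of the
Birman--Kre\u\i n--Vishik theory \cite{AS80}. We need a version that
involves no reference extension and whose constants depend only on
$\kappa$. Fix $s$, omit it from the notation, and put $K=\ker A^*$.

\begin{lemma}\label{lem:forms}
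The spaces $N,C$ are Lagrangian in $E$, and
$m(B;\{0\})=m(\Theta;\{0\})+\dim\ker A$. If $(u,f)\in\gr A^*$ and
$P_E(u,f)=c+Jc'$ with $c,c'\in C$, then
\begin{equation}\label{eq:forms}
 \|P_Kf\|^2\le\|c'\|^2\le\Lambda\|f\|^2,\qquad
 |\ip c{c'}-\ip uf|\le\Lambda\|f\|^2 .
\end{equation}
\end{lemma}
\begin{proof}
The space $E=(\gr A\oplus J\gr A)^\perp$ is $J$-invariant, so $P_E$
commutes with $J$. Self-adjointness of $B$ gives $E\ominus N=JN$. By
\eqref{eq:kappa}, $\ran A=K^\perp$. Hence $\gr A+(K\times\{0\})$ consists
of the $(u,f)\in\gr A^*$ with $f\perp K$, and
\[
 C=E\cap\bigl(J(K\times\{0\})\bigr)^\perp=E\ominus JC .
\]
The map $u\mapsto P_E(u,0)$ sends $\ker B$ onto $N\cap C=\ker\Theta$ and
has kernel $\ker A$.

For $k\in K$ put $\gamma k=P_E(k,0)\in C$. Since $(0,k)\perp\gr A$,
\begin{equation}\label{eq:dual}
 \ip{\gamma k}{c'}=\ip{J\gamma k}{c+Jc'}=\ip{(0,k)}{(u,f)}=\ip kf .
\end{equation}
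As $\|\gamma k\|\le\|k\|$, this gives $\|P_Kf\|\le\|c'\|$.

Now write $u=k+u_1$ with $k\in K$ and $u_1=Aw$, $w\perp\ker A$. Then
$\|u_1\|^2=\ip u{Aw}=\ip fw$, so $\|u_1\|\le\|f\|/\kappa$. With
$c_1=c-\gamma k$ we have $c_1+Jc'=P_E(u_1,f)$, and therefore
$\|c_1\|^2+\|c'\|^2\le\Lambda\|f\|^2$. By \eqref{eq:dual},
\[
 \ip c{c'}-\ip uf=\ip{c_1}{c'}-\ip{u_1}f .
\]
Each term on the right has modulus at most $\Lambda\|f\|^2/2$, because
$1/\kappa\le\Lambda/2$.
\end{proof}

\begin{proof}[Proof of Theorem~A(i)]
Put $t=1/\varepsilon\ge2\Lambda$. If $(u,f)\in\gr B$ and
$\ip uf>t\|f\|^2$, then \eqref{eq:forms} gives
\[
 \ip c{c'}>\frac t2\|f\|^2\ge\frac t{2\Lambda}\|c'\|^2 .
\]
In particular $(c,c')\ne0$. Thus $P_E$ is injective on each subspace
admissible in \eqref{eq:minmax}, and the first inequality follows.

Conversely, subtracting a suitable element of $\gr A$ assigns to each
$c+Jc'\in N$, linearly and injectively, a representative $(u,f)\in\gr B$
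with $f\in K$. For this representative $\|f\|\le\|c'\|$. Hence
$\ip c{c'}>t\|c'\|^2$ implies $\ip uf>\frac t2\|f\|^2$, which gives the
second inequality. For $(-\varepsilon,0)$, change the signs of the inner
products.
\end{proof}

\subsection{Index conventions and the formula}\label{sec:flow}

Let $L_s$, $s\in[0,1]$, be self-adjoint relations in Hilbert spaces that
may depend on $s$. We say that their spectral flow \emph{is defined} if
there is a function $\varphi:[0,1]\to\mathbb Z$ with the following
property. For every $s_0$ and every sufficiently small $\varepsilon>0$,
there is a neighbourhood of $s_0$ on which
\begin{equation}\label{eq:flow}
 m(L_s;(-\varepsilon,\varepsilon))=m(L_{s_0};\{0\})<\infty,\qquad
 m(L_s;(-\varepsilon,0))=\varphi(s_0)-\varphi(s).
\end{equation}
Two such functions differ by a locally constant function, so
$\spf(L_s)=\varphi(1)-\varphi(0)$ is well defined.

For a gap-continuous Fredholm path, \eqref{eq:flow} is the local form of
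Phillips' definition \cite{Phi96,BLP05}, with $\varphi(s)$ the flow on
$[0,s]$ and zero counted as nonnegative. For continuous pairs $(N_s,C_s)$
of finite rank, a continuous orthonormal basis of $C_s$ and its image
under $J$ trivialize $E_s$ symplectically. In these coordinates $C_s$ is
horizontal and $N_s$ is the graph of $\Theta_s$. Thus \eqref{eq:mas} is
the usual expression of $\Mas$ in a graph chart, with crossing form
$-\ip c{\dot\Theta_sc}$ for a smooth path. By symplectic invariance, any
other continuous graph complement gives the same index.

\begin{proof}[Proof of Theorem~A(ii)]
Let $L_s$ be one of the families $B_s,\Theta_s$ and let $L'_s$ be the
other. Suppose $L_s$ satisfies \eqref{eq:flow}. For small $\varepsilon$
and both choices of $\mathcal I$, part~(i) gives
\[
 m(L_s;(2\Lambda)^{-1}\mathcal I)\le m(L'_s;\mathcal I)
 \le m(L_s;2\Lambda\mathcal I).
\]
Apply the first equality in \eqref{eq:flow} with the radii
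$\varepsilon/(2\Lambda)$ and $2\Lambda\varepsilon$. For $s$ near $s_0$ it
shows that the outer terms are finite and equal. Hence
$m(L'_s;\mathcal I)=m(L_s;\mathcal I)$. By Lemma~\ref{lem:forms}, the two
nullities differ by a finite constant. So $L'_s$ satisfies
\eqref{eq:flow} with the same $\varphi$.
\end{proof}

\begin{lemma}\label{lem:compact}
Let closed operators $A_k$ converge in the gap topology to an operator $A$
with closed range and finite nullity. Every bounded sequence
$u_k\in\D(A_k)$ with $A_ku_k\to0$ has a subsequence converging to an
element of $\ker A$. Consequently \eqref{eq:kappa} holds along every
gap-continuous path with closed ranges and constant finite nullity.
\end{lemma}
\begin{proof}
Projecting $(u_k,A_ku_k)$ onto $\gr A$ gives $w_k$ with $w_k-u_k\to0$ and
$Aw_k\to0$. Then $\operatorname{dist}(w_k,\ker A)\to0$, which proves the
first claim. If \eqref{eq:kappa} failed, there would be $s_k\to s$ and
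unit vectors $u_k\perp\ker A_{s_k}$ with $A_{s_k}u_k\to0$. Together with
orthonormal bases of $\ker A_{s_k}$, they would yield in the limit
$\dim\ker A_s+1$ orthonormal vectors in $\ker A_s$.
\end{proof}

\begin{example}\label{ex:kappa}
Let $B_s^\pm=-d^2/dt^2\pm(s-\frac12)$ on $(0,1)$ with Neumann conditions.
Take $A_s^\pm=B_s^\pm$ for $s\ne\frac12$, and the minimal operator at
$s=\frac12$. Every $A_s^\pm$ is injective and Fredholm. The triples
$(E_s,N_s,C_s)$ are the same for both signs, while $\spf(B_s^\pm)=\pm1$.
Without a common $\kappa$, the boundary data therefore do not determine
the flow.
\end{example}

\section{A two-sided criterion for graph continuity}\label{sec:gap}

As in \cite{HPW26}, we cut at an interior point and invert the operator
by variation of constants. Two further steps are needed. The inverse is in
general not compact, and we estimate it by a Hardy inequality. For the
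lower bound we also recover the frame from the graph. Throughout,
constants in $O(\varepsilon)$ depend only on the objects with subscript
$0$ and on $I$, and $\varepsilon$ is small in terms of these.

\subsection{Stability of subspaces and a Hardy inequality}

\begin{lemma}\label{lem:stable}
Let $M,M_0$ be closed subspaces of a Hilbert space $H_1$ and let
$L,L_0:H_1\to H_2$ be bounded, with
$\gap(M,M_0)+\|L-L_0\|=O(\varepsilon)$.
\begin{enumerate}[label=(\alph*)]
\item If $L_0$ is bounded below on $M_0$, then $L$ is uniformly bounded
below on $M$, and $\gap(LM,L_0M_0)=O(\varepsilon)$.
\item If $L_0M_0=H_2$, then $LM=H_2$ and
$\gap(M\cap\ker L,M_0\cap\ker L_0)=O(\varepsilon)$.
\item If $L_0:M_0\to H_2$ is bijective, so is $L:M\to H_2$, and the
inverses differ by $O(\varepsilon)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The operator $P_MP_{M_0}+(1-P_M)(1-P_{M_0})=1+O(\varepsilon)$ maps $M_0$
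onto $M$, so we may assume $M=M_0=H_1$. The projections in (a) and (b) are
then $L(L^*L)^{-1}L^*$ and $1-L^*(LL^*)^{-1}L$. These, and $L^{-1}$ in
(c), are locally Lipschitz in $L$.
\end{proof}

Call a matrix kernel \emph{semiseparable of order $m$} if
$k(t,x)=\alpha_\pm(t)\beta_\pm(x)^T$ for $\pm(t-x)>0$, where
$\alpha_\pm,\beta_\pm$ have $m$ columns, are locally bounded, and are
continuous off $t_0$. For $m=1$ the next lemma is the weighted Hardy
inequality \cite{CE71,Muc72}. Degenerate Volterra kernels are studied in
\cite{Ryc96}, and the convolution case corresponds to the Hankel
singular-value bound of \cite{Glo84}. We give a proof because we need
constants that depend only on $m$.

\begin{lemma}\label{lem:hardy}
Let $K$ be the integral operator, on compactly supported functions, with a
semiseparable kernel $k$ of order $m$. Then, with infinite values allowed,
\[
 (2m)^{-1/2}\mn k\le\|K\|\le4\sqrt m\,\mn k .
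\]
\end{lemma}
\begin{proof}
The corner $K_c=\mathbf1_{(c,b)}K\mathbf1_{(a,c)}$ and the opposite corner
have rank at most $m$ and norm at most $\|K\|$. This gives the first
inequality. For the second, assume $\mn k<\infty$. By symmetry it suffices
to bound the part $K_+$ supported on $x<t$ by $2\sqrt m\mn k$.

Let $f,h$ be continuous and compactly supported, of $L^2$ norm less than
one. Choose positive continuous functions $\phi\ge|f|$ and $\psi\ge|h|$ of
norm one. Then $p(x)=\int_a^x\phi^2$ and $r(t)=\int_a^t\psi^2$ are
diffeomorphisms onto $(0,1)$, and
\begin{equation}\label{eq:slice}
 |\ip{K_+f}h|\le\iint_{x<t}\frac{|k(t,x)|}{\phi(x)\psi(t)}\,dp\,dr .
\end{equation}
Fix $\lambda\in(0,2)$ and define $c$ by $p(c)+r(c)=\lambda$. On the line
$p(x)+r(t)=\lambda$, the condition $x<t$ forces $x<c<t$. The singular
value decomposition of $K_c$ gives
\[
 k(t,x)=\sum_{j\le m}\sigma_ja_j(t)b_j(x)^T\quad(x<c<t),\qquad
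 \|a_j\|_2=\|b_j\|_2=1,\qquad\sum_j\sigma_j\le\sqrt m\mn k .
\]
The $a_j,b_j$ are combinations of the columns of $\alpha_+,\beta_+$, so
this identity holds pointwise for $t,x\ne t_0$. By Cauchy--Schwarz, the
integral with respect to $p$ along the line is at most
\[
 \sum_j\sigma_j\Bigl(\int\frac{|a_j|^2}{\psi^2}\,dr\Bigr)^{1/2}
 \Bigl(\int\frac{|b_j|^2}{\phi^2}\,dp\Bigr)^{1/2}\le\sqrt m\mn k .
\]
Integration over $\lambda\in(0,2)$ bounds \eqref{eq:slice} as required.
\end{proof}

\subsection{The cut graph and its Green kernel}

Let $A$ be a realization of $\tau$ with frame $F$. The Lagrange identity
$[u,w]'=u^T\tau w-(\tau u)^Tw$ shows that $\tau u=f$ on an interval if and
only if
\begin{equation}\label{eq:voc}
 u=F\xi,\qquad u^{[1]}=F^{[1]}\xi,\qquad\xi'=-JF^Tf .
\end{equation}
The columns of $F$ are independent on every subinterval. Hence
$\int F^Tf$ can be prescribed by a function $f$ supported in any given
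subinterval.

Let $Y$ be the space of $(u,f)\in H\oplus H$ such that $\tau u=f$ on each
side of $t_0$ and $u$ agrees near $a$ and $b$ with an element of $\D(A)$.
Put $\pi(u,f)=f$ and $\Gamma(u,f)=(\xi(t_0-),\xi(t_0+))\in\C^{4n}$. By
\eqref{eq:voc},
\begin{equation}\label{eq:trace}
 \Gamma(u,f)=\Bigl(\int_I\bF^*\bF\Bigr)^{-1}\int_I\bF(t)^*
 \Bigl(u(t)+F(t)J\int_{t_0}^tF^Tf\Bigr)dt .
\end{equation}
We use this formula to extend $\Gamma$ to a bounded map on $H\oplus H$.

For compactly supported $f$ define
\[
 (Vf)(t)=-F(t)J\int_a^tF^Tf\quad(t<t_0),\qquad
 (Vf)(t)=F(t)J\int_t^bF^Tf\quad(t>t_0).
\]
This function vanishes near both endpoints. So $(Vf,f)\in Y$, and its
trace is $\bJ\int\bF^Tf$. For $\eta\in\C^{4n}$, let $f_\eta$ be the
function of least norm supported in $I$ with $\bJ\int\bF^Tf_\eta=\eta$,
and put $Z\eta=(Vf_\eta,f_\eta)$. Then $\Gamma Z=1$, and $Z\eta$ is
supported in $I$. Both $\Gamma$ and $Z$ are locally Lipschitz functions of
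$F|_I\in L^2(I)$.

The domain $\D(A)$ contains all compactly supported elements of the
maximal domain. With $\Delta$ the diagonal in $\C^{4n}$, it follows that
\begin{equation}\label{eq:Y}
 \gr A=Y\cap\ker(P_{\Delta^\perp}\Gamma),\qquad
 Y=\gr A\dotplus Z(\Delta^\perp).
\end{equation}
In particular $Y$ is closed. The operator with kernel $g=g_{A,F}$ is
\begin{equation}\label{eq:G}
 Gf=Vf-\bF\,\Pi\,\bJ\int\bF^Tf .
\end{equation}
For compactly supported $f$ it satisfies $(Gf,f)\in Y$ and
$\Pi\Gamma(Gf,f)=0$.

\begin{proposition}\label{prop:fred}
The following are equivalent: $A$ is Fredholm; $\pi Y=H$; $\mn g<\infty$.
In that case $G$ is bounded and
\begin{equation}\label{eq:param}
 Y=\{(\bF\eta+Gf,f):\ \eta\in\U,\ f\in H\}.
\end{equation}
\end{proposition}
\begin{proof}
The space $\pi Y$ contains all compactly supported functions, so it is
dense. If $A$ is Fredholm, $\pi Y$ also contains the closed subspace
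$\ran A$ of finite codimension, so $\pi Y=H$. Conversely, if $\pi Y=H$,
then $\ran A$ has codimension at most $2n$ by \eqref{eq:Y}. Since $A$ is
closed and $\dim\ker A\le2n$, it is Fredholm.

The kernel of $\pi|_Y$ is $\bF\U\times\{0\}$. If $\pi Y=H$, then $\pi$ is
a bijection from $Y\cap\ker\Pi\Gamma$ onto $H$. Its bounded inverse
extends $f\mapsto(Gf,f)$, so $G$ is bounded and \eqref{eq:param} holds.
Conversely, if $G$ is bounded, then $\pi Y=H$ because $Y$ is closed. By
Lemma~\ref{lem:hardy}, $G$ is bounded exactly when $\mn g<\infty$.
\end{proof}

\begin{proposition}\label{prop:three}
Suppose $\|F-F_0\|_{L^2(I)}=O(\varepsilon)$. Then the estimates
$\gap(A,A_0)=O(\varepsilon)$ and $\gap(Y,Y_0)=O(\varepsilon)$ are
equivalent. If $A_0$ is Fredholm, they are also equivalent to
$\mn{g-g_0}=O(\varepsilon)$, and they imply
\begin{equation}\label{eq:Pi}
 \|\Pi-\Pi_0\|+\|\bF\Pi-\bF_0\Pi_0\|_{L^2(a,b)}=O(\varepsilon).
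\end{equation}
\end{proposition}
\begin{proof}
We have $\Gamma-\Gamma_0=O(\varepsilon)$ and $Z-Z_0=O(\varepsilon)$. The
first equivalence follows from \eqref{eq:Y}. In one direction apply
Lemma~\ref{lem:stable}(b) to $P_{\Delta^\perp}\Gamma:Y\to\Delta^\perp$. In
the other apply Lemma~\ref{lem:stable}(a) to $(w,\eta)\mapsto w+Z\eta$ on
$\gr A\times\Delta^\perp$. Now let $A_0$ be Fredholm.

\step{From the kernel to the graph.}
Suppose $\mn{g-g_0}=O(\varepsilon)$. The difference is semiseparable of
order $8n$, so $G-G_0=O(\varepsilon)$ by Lemma~\ref{lem:hardy}. By
\eqref{eq:G}, $\bF\Pi\eta=Vf_\eta-Gf_\eta$. Hence
$\bF\Pi-\bF_0\Pi_0=O(\varepsilon)$ in $L^2(a,b)$. Applying the trace maps
gives $\Pi-\Pi_0=O(\varepsilon)$, which proves \eqref{eq:Pi}. Now apply
Lemma~\ref{lem:stable}(a) to $(\eta,f)\mapsto(\bF\Pi\eta+Gf,f)$ on
$\U\times H$. By \eqref{eq:param}, $\gap(Y,Y_0)=O(\varepsilon)$.

\step{From the graph to the kernel.}
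Suppose $\gap(Y,Y_0)=O(\varepsilon)$. Lemma~\ref{lem:stable}(b), applied
to $\pi$, gives $\pi Y=H$ and $\gap(\bF\U,\bF_0\U_0)=O(\varepsilon)$.
Part~(a), applied to $\Gamma$, then gives $\Pi-\Pi_0=O(\varepsilon)$.
Consequently the map
\[
 L=(\pi,\Pi_0\Pi\Gamma):H\oplus H\to H\oplus\U_0
\]
is within $O(\varepsilon)$ of $L_0=(\pi,\Pi_0\Gamma_0)$, which is
bijective on $Y_0$. Since $L(Gf,f)=(f,0)$, part~(c) gives
$G-G_0=O(\varepsilon)$. Lemma~\ref{lem:hardy} finishes the proof.
\end{proof}

\subsection{Recovering the frame from the graph}

The next lemma replaces all continuity assumptions on the coefficients.

\begin{lemma}\label{lem:frame}
If $A$ is a realization of $\tau$ and $\gap(A,A_0)\le\varepsilon$, then
$\tau$ has a frame $F$ with $\|F-F_0\|_{L^2(I)}=O(\varepsilon)$.
\end{lemma}
\begin{proof}
\emph{Step 1: localization of the graph.}
Write $I=[a',b']$. Consider on $H\oplus H$ the bilinear form
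$\int_I(u^Th-f^Tw)$ in $(u,f)$ and $(w,h)$. It is represented by a fixed
operator $\Omega$ of norm one. On $\gr A$ it equals
$[u,w](b')-[u,w](a')$, and the Cauchy data at $a',b'$ take all values.
The restricted form therefore has rank $4n$. Its radical $\mathcal R$
consists of the elements with zero data at both points.

The operator $\Xi=P_{\gr A}^T\Omega P_{\gr A}$ thus has rank $4n$ and
kernel $\mathcal R\oplus(\gr A)^\perp$, and
$\|\Xi-\Xi_0\|\le2\varepsilon$. Apply Lemma~\ref{lem:stable}(b) to
$P_{\ran\Xi_0}\Xi$, whose kernel equals $\ker\Xi$ by counting
codimensions. We obtain $\gap(\mathcal R,\mathcal R_0)=O(\varepsilon)$.

Multiplication by $\mathbf1_I$ preserves $\mathcal R$. So
$\mathcal S=\mathbf1_I\mathcal R$ has orthogonal projection
$\mathbf1_IP_{\mathcal R}$, and
$\gap(\mathcal S,\mathcal S_0)=O(\varepsilon)$. For any fundamental matrix
$\Phi$ of $\tau$, put $\Sigma=-[\Phi,\Phi]^{-1}$. By \eqref{eq:voc},
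\[
 \mathcal S=\Bigl\{(u,f)\text{ supported in }I:\ \int_I\Phi^Tf=0,\quad
 u(t)=-\Phi(t)\Sigma\int_{a'}^t\Phi^Tf\Bigr\}.
\]

\step{Step 2: the solution space.}
The map $\pi$ is bounded below on $\mathcal S_0$. By
Lemma~\ref{lem:stable}(a) it is uniformly bounded below on $\mathcal S$,
and $\gap(\pi\mathcal S,\pi\mathcal S_0)=O(\varepsilon)$. The bilinear
annihilator of $\pi\mathcal S$ in $L^2(I)$ is the space of homogeneous
solutions. We may therefore choose $\Phi$ with
$\|\Phi-F_0\|_{L^2(I)}=O(\varepsilon)$.

\step{Step 3: the normalization.}
Divide $I$ into three consecutive equal intervals $I_1,I_2,I_3$. For a
unit vector $\eta\in\C^{2n}$, let $f$ be the function of least norm
supported in $I_1\cup I_3$ with
\[
 \int_{I_1}\Phi^Tf=-\int_{I_3}\Phi^Tf=\eta .
\]
Define $f_0$ in the same way from $F_0$. Then $f-f_0=O(\varepsilon)$, and
there are elements $(u,f)\in\mathcal S$ and $(u_0,f_0)\in\mathcal S_0$.
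Compare $(u,f)$ with $P_{\mathcal S}(u_0,f_0)$ and use the lower bound for
$\pi|_{\mathcal S}$. This gives $u-u_0=O(\varepsilon)$.

On $I_2$ we have $u=-\Phi\Sigma\eta$ and $u_0=-F_0J\eta$. Hence
$\Sigma=J+O(\varepsilon)$. The map $U\mapsto UJU^T$ into the
skew-symmetric matrices is a submersion at $U=1$. So $\Sigma=UJU^T$ with
$U=1+O(\varepsilon)$, and $F=\Phi U$ is the required frame.
\end{proof}

\subsection{The criterion and its consequences}

\begin{proof}[Proof of Theorem~B]
Part~(i) is Proposition~\ref{prop:fred}. Both sides of (ii) are at most
one, so each inequality needs proof only when its majorant is small. The
upper bound for the gap is Proposition~\ref{prop:three}. The lower bound
follows from that proposition with the frame of Lemma~\ref{lem:frame}.

For (iii) and (iv) we use the standard fact that $T^*$ is the maximal
operator of the conjugate expression $\bar\tau$. In particular
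$\gap(T,T_0)$ equals the gap between the maximal operators. We apply the
preceding results to these. If $F_0\in L^2$, then $\Pi_0=1$ and $g_0$ is
square-integrable, so the maximal operator is Fredholm. If
$\|F-F_0\|_2\le1$, then also $\Pi=1$, and
$\mn{g-g_0}\le C\|F-F_0\|_2$ by \eqref{eq:g}. This gives the upper bound
in (iii). Conversely, let the gap $\varepsilon$ be small and take the
frame of Lemma~\ref{lem:frame}. Then \eqref{eq:Pi} forces $\Pi=1$ and
$\|F-F_0\|_2=O(\varepsilon)$.

For (iv), write $\mathbb A$ for the block operator. Each
$(h_1,h_2)\in H\oplus H$ has a unique orthogonal decomposition
$(u,Au)+(-A^*w,w)$. This says that $\mathbb A$ is invertible, with
\[
 (u,w)=\mathbb A^{-1}(h_2,h_1),\qquad P_{\gr A}(h_1,h_2)=(u,h_2-w).
\]
Thus $\gap(A,A_0)=\|\mathbb A^{-1}-\mathbb A_0^{-1}\|$. The operator
$\mathbb A$ is a realization of an expression of size $2n$. Let
$\mathbb F$ be a frame for it. For compactly supported $f$, the function
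$\mathbb A^{-1}f+\mathbb FJ\int_a^t\mathbb F^Tf$ is a homogeneous
solution, and it vanishes when $\int_a^b\mathbb F^Tf=0$. Hence, for a
constant matrix $\mathsf M$,
\[
 \mathfrak g_A(t,x)=\mathbb F(t)(\mathsf M-\mathbf1_{x<t}J)\mathbb F(x)^T .
\]
Apply Lemma~\ref{lem:hardy} to $\mathfrak g_A-\mathfrak g_{A_0}$ with
$m=8n$.
\end{proof}

\begin{example}\label{ex:neck}
On $(0,1)$ let $\psi_0=t^2$. For small $s>0$ choose a smooth function
$0<\psi_s\le t^2$, equal to $t^2$ outside $(s,2s)$, with
$\int_s^{2s}\psi_s^{-2}\ge s^{-6}$. Put
$\tau_s=-d^2/dt^2+\psi_s''/\psi_s$. The potential equals $2/t^2$ outside
$(s,2s)$, and $\ker T_s^*=\C\psi_s$ converges to $\ker T_0^*$ in $L^2$.

Take $t_0=1/2$ and $\phi_s=\psi_s\int_t^{t_0}\psi_s^{-2}$. The frames
$(\psi_s,-\phi_s)$ agree on $I$ for small $s$. For the maximal operators,
$g_s(t,x)=\psi_s(t)\phi_s(x)$ on $t<x<t_0$, and $g_0$ is bounded. Since
$\phi_s\ge s^{-6}t^2$ on $(0,s)$, the choice $c=s/2$ gives
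$\mn{g_s}\ge\mathrm{const}/s$. By Proposition~\ref{prop:three}, $T_s$ does
not converge to $T_0$. So the hypothesis $\dim\ker T_v^*=2n$ in
\cite[Theorem~B(i)]{HPW26} cannot simply be omitted.
\end{example}

\begin{proof}[Proof of Corollary~\ref{cor:cut}]
(i) We claim that $\|A_su\|\ge\kappa\|u\|$ on $\D(A_s)$ for some
$\kappa>0$ independent of $s$. Otherwise there are $s_k\to s$ and unit
vectors $u_k\in\D(A_{s_k})$, all supported on the same side of $t_0$, with
$B_{s_k}u_k\to0$. Lemma~\ref{lem:compact} gives a nonzero element of
$\ker B_s$ that vanishes on the other side. This contradicts uniqueness
for the initial-value problem. Theorem~A now applies.

(ii) This time let $\gr A_s=\gr B_s\cap\ker\Gamma_s$. These operators
contain the cut minimal operators, so they are densely defined. They are
injective and Fredholm of index $-2n$. Since $\Gamma_s$ maps $\gr B_s$
onto $\Delta$, they are gap-continuous by Lemma~\ref{lem:stable}(b). The
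Lagrange identity and a count of dimensions give
\[
 \gr A_s^*=Y_s=\gr A_s\dotplus Z_s\R^{4n}.
\]
In the continuous coordinates $Z_s$, the Green form is $-\eta^T\bJ\eta'$,
the boundary condition is $\Delta$, and the Cauchy-data space is $\U_s$.
The last is continuous by \eqref{eq:Pi}. Apply Theorem~A and
Lemma~\ref{lem:compact}.
\end{proof}

\section{Bessel regularization across the limit-point threshold}
\label{sec:bessel}

\subsection{Scalar solutions}

Let $z=\sqrt{q+1/4}$ and $\nu=\operatorname{Re}z\ge0$. The equation
$y''=qy/(1+t^2)$ has a regular singular point at infinity. For $z\ne0$ it
has solutions $\phi_\pm\sim t^{1/2\pm z}$ with Wronskian
$\phi_-\phi_+'-\phi_-'\phi_+=2z$.

If $q<3/4$, we take the Frobenius solutions
$t^{1/2\pm z}(1+O(t^{-2}))$. If $q\ge3/4$, the function $\phi_-\phi_-'$
increases strictly to zero. So $\phi_-(0)\ne0$, and we choose $\phi_+$
with $\phi_+(0)=0$. In both cases put
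$\phi_{\pm,s}(t)=s^{1/2\pm z}\phi_\pm(t/s)$. Then
\begin{equation}\label{eq:scaled}
 |\phi_{\pm,s}|\le C\rho^{1/2\pm\nu},\qquad
 \phi_{\pm,s}(t)\to\phi_{\pm,0}(t):=t^{1/2\pm z}\quad(s\downarrow0),
\end{equation}
and $F_s=(\phi_{-,s},\phi_{+,s}/2z)$ is a frame of $-d^2/dt^2+q/\rho^2$.

For $z=0$ take the solutions $\phi_1=t^{1/2}+O(t^{-3/2})$ and
$\phi_2=t^{1/2}\log t+O(t^{-3/2}\log t)$, and put
\[
 F_s=(u_s,w_s)=s^{1/2}\bigl(\phi_1,\ \phi_2+\phi_1\log s\bigr)(t/s).
\]
Then $F_s\to F_0=(t^{1/2},t^{1/2}\log t)$ pointwise, and
\begin{equation}\label{eq:critical}
 |u_s|+|w_s-u_s\log\rho|\le C\rho^{1/2}.
\end{equation}

\subsection{The matrix limit}

We combine initial-value kernels in the limit-circle components with
two-sided kernels in the limit-point components. For Neumann series built
from such kernels in the scalar unregularized case, see \cite{DF21}.

\begin{proof}[Proof of Theorem~C(i)]
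\emph{Step 1: the unperturbed kernel.}
Diagonalize $\mathsf Q$. Let $k_s$ be the diagonal kernel whose entry for
the eigenvalue $q$ is
\[
 -\mathbf1_{x<t}F_s(t)JF_s(x)^T\quad(q<\tfrac34),\qquad
 \frac{\phi_{+,s}(\min\{t,x\})\,\phi_{-,s}(\max\{t,x\})}{2\nu}
 \quad(q\ge\tfrac34).
\]
Its operator $K_s$ on $(0,t_0)$ is a right inverse of
$-d^2/dt^2+\mathsf Q/\rho^2$. Let $\Phi_s$ be the matrix with columns
$\phi_{+,s}e_j$, where $e_j$ runs over the eigenbasis of $X$. Fix
$\gamma_0\in(\frac12,1)$ larger than every $\nu<1$ that occurs. By
\eqref{eq:scaled} and \eqref{eq:critical}, for $\gamma\in\{\gamma_0,1\}$
and $0\le s\le1$,
\begin{equation}\label{eq:kbound}
 |k_s(t,x)|\le C\rho(t)^{1/2+\gamma}\rho(x)^{1/2-\gamma},\qquad
 |\Phi_s|\le C\rho^{1/2+\gamma},
\end{equation}
with $C$ independent of $t_0$.

\step{Step 2: the perturbation.}
In the norm $\sup_{(0,t_0)}\rho^{-1/2-\gamma}|y|$, the operator $K_sW_s$
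has norm at most $C\int_0^{t_0}\rho|W_s|\le CMt_0^\delta/\delta$. Fix
$t_0$ so that this is at most $1/2$. Define
\[
 \Psi_s=(1+K_sW_s)^{-1}\Phi_s,\qquad
 h_s(\cdot,x)=(1+K_sW_s)^{-1}k_s(\cdot,x),
\]
and let $H_s$ be the operator with kernel $h_s$. The functions $h_s$ and
$\Psi_s$ satisfy \eqref{eq:kbound} with $2C$ in place of $C$. Each term of
the Neumann series converges pointwise as $s\downarrow0$, by dominated
convergence with a majorant proportional to $x^{\delta-1}$. Since
$\rho(x)^{1/2-\gamma_0}\le x^{1/2-\gamma_0}\in L^2$, we conclude that
$h_s\to h_0$ and $\Psi_s\to\Psi_0$ in $L^2$. The columns of $\Psi_0$ are
independent. By Lemma~\ref{lem:stable}(a), the closed spaces
\[
 Y'_s=\{(\Psi_s\eta+H_sf,f):\ \eta\in\C^{\dim X},\ f\in L^2(0,t_0)\}
\]
converge to $Y_0'$. Their elements are the solutions of
\begin{equation}\label{eq:integral}
 u=\Phi_s\eta+K_s(f-W_su),\qquad u=O(\rho^{1/2+\gamma_0}).
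\end{equation}

\step{Step 3: identification of the limit.}
Put $S_0=T_0$. The cut graph of $S_s$ splits as $Y_s^-\oplus Y_s^+$ over
the two sides of $t_0$. For $s>0$, \eqref{eq:integral} says exactly that
$\tau_su=f$, $u(0)=0$ and $u'(0)\in X$. So $Y_s^-=Y_s'$.

For $s=0$, the space $Y_0^-$ is the closure of its elements that vanish
near $0$. For such an element, $u-K_0(f-W_0u)$ solves the unperturbed
homogeneous equation, and near $0$ it is a combination of the columns of
$\Phi_0$. Hence \eqref{eq:integral} holds, and $Y_0^-\subset Y_0'$.

Conversely, the elements of $Y_0'$ with $f=0$ near $0$ are dense in
$Y_0'$. For these, the bounds with $\gamma=1$ give $u=O(t^{3/2})$. The
equation gives $u''=O(t^{-1/2})$, and therefore $u'=O(t^{1/2})$. Let
$\zeta$ be smooth, zero on $(0,1)$ and one on $(2,\infty)$, and put
$u_\varepsilon=\zeta(t/\varepsilon)u$. Then $u_\varepsilon\to u$ in $L^2$.
The function $\tau_0u_\varepsilon-f$ is supported in
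$[\varepsilon,2\varepsilon]$ and is $O(\varepsilon^{-1/2})$, so it tends
weakly to zero. Closed subspaces are weakly closed, and hence
$Y_0^-=Y_0'$.

On $[t_0/2,1]$ the potentials converge in $L^1$, so the frames normalized
at $t_0$ converge uniformly there. Hence $Y_s^+\to Y_0^+$. The first
assertion of Proposition~\ref{prop:three} now gives $S_s\to T_0$.

\step{Step 4: self-adjoint extensions.}
The spaces $E_s=(\gr S_s\oplus J\gr S_s)^\perp$ converge to $E_0$. For
small $s$, the unitary factor $U_s$ in the polar decomposition of
$P_{E_s}:E_0\to E_s$ commutes with $J$, and it tends to the inclusion of
$E_0$. For each Lagrangian $N\subset E_0$, the self-adjoint graphs
$\gr S_s\oplus U_sN$ therefore converge to $\gr T_0\oplus N$.
\end{proof}

\subsection{Exact rates and resonant boundary conditions}

\begin{proof}[Proof of Theorem~C(ii)]
Let $r=r(s)$ be the claimed rate. The differences
$\phi_\pm-t^{1/2\pm z}$ lie in $L^2(0,\infty)$ because $\nu<1$. They do
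not vanish identically on $(0,1)$ because $q\ne0$. For $z=0$ the same is
true of $\phi_1-t^{1/2}$ and $\phi_2-t^{1/2}\log t$. Scaling gives, for
small $s$,
\[
 \|F_s-F_0\|_{L^2(0,1)}\le Cr,\qquad\|F_s-F_0\|_{L^2(0,s)}\ge cr,\qquad
 \|F_s\|_{L^2(0,s)}\le Cr .
\]
Every frame of $\tau_s$ has the form $F_sU$. Put
$\varepsilon=\|F_sU-F_0\|_2$. The first estimate gives
$|U-1|\le C(\varepsilon+r)$. Restricting to $(0,s)$ then gives
$\varepsilon\ge cr-Cr(\varepsilon+r)$, so $\varepsilon\ge cr/2$ for small
$s$. Apply Theorem~B(iii).
\end{proof}

The value $\alpha_*$ is a zero-energy resonance of the rescaled half-line
problem. Such resonances also govern the limits of scaled short-range
potentials \cite{GH11}.

\begin{proof}[Proof of Theorem~C(iii)]
Let $B_s^D$ be the Dirichlet realization. Fix a smooth function $w$ that
vanishes near $0$ and has $w(1)=0$, $w'(1)=1$. Then
$\gr B_s^D=\gr S_s\dotplus\C(w,\tau_sw)$. By part~(i), $B_s^D$ converges
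to the self-adjoint realization $B_0$ of $\tau_0$ with $y(1)=0$. Since
$B_s^D\ge\pi^2$, the limit is invertible and the inverses converge in
norm.

Let $\psi_s$ solve $\tau_s\psi_s=0$ with $\psi_s(0)=1$ and $\psi_s(1)=0$.
Green's identity gives $((B_s^D)^{-1}f)'(0)=\int\psi_sf$. So the Robin
realization $B_s$ is invertible exactly when $\alpha_s\ne s\psi_s'(0)$,
and then
\[
 B_s^{-1}f-(B_s^D)^{-1}f
 =\frac{s\,\psi_s\int_0^1\psi_sf}{\alpha_s-s\psi_s'(0)} .
\]
Gap convergence to an invertible operator is equivalent to eventual
invertibility and norm convergence of the inverses
\cite[Theorem~IV.2.23]{Kat80}. Hence $B_s\to B_0$ if and only if
\begin{equation}\label{eq:robin}
 |\alpha_s-s\psi_s'(0)|\big/\bigl(s\|\psi_s\|_2^2\bigr)\to\infty .
\end{equation}
Explicitly, $\psi_s(t)=(\phi_--c_s\phi_+)(t/s)/\phi_-(0)$ with
$c_s=\phi_-(1/s)/\phi_+(1/s)\sim s^{2\nu}$. Therefore
$s\psi_s'(0)=\alpha_*+O(s^{2\nu})$ and
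$\|c_s\phi_+\|_{L^2(0,1/s)}=O(s^{\nu-1})$. It follows that
\[
 s\|\psi_s\|_2^2\asymp s^2\quad(\nu>1),\qquad
 s\|\psi_s\|_2^2\asymp s^2\log(1/s)\quad(\nu=1).
\]
In both cases $s^{2\nu}=o(s\|\psi_s\|_2^2)$, so \eqref{eq:robin} is the
stated condition.
\end{proof}

If $\alpha_s$ is continuous for $s>0$ and satisfies this condition, then
$B_s$ is a gap-continuous path along which the deficiency index of $T_s$
drops from two to one. Theorem~A applies to it with $A_s=T_s$ and
$\kappa=\pi^2$.

\end{document}
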